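\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}

\title{Lower bounds and non-quantization for the conformal energy of simplicial surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}[1][Proof]{\par\noindent{\it #1.} }{\hfill$\square$\par\medskip}

\begin{document}
\maketitle

\begin{abstract}
An inequality of Li--Yau type is proved for Bobenko's conformal energy. It is
sharp for every topological type and implies $W\ge\pi(2-\chi)$. The abstract
simplicial surfaces of zero energy are characterized. The conjecture that the
energy of spheres is quantized is disproved, both for infima, which are dense in
$[0,\infty)$, and for critical points.
\end{abstract}

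%--------------------------------------------------------------------------
\section{Introduction}

The conformal energy $W$, introduced by Bobenko in \cite{B05}, is a M\"obius
invariant discretization of the Willmore energy $\int(H^2-K)\,dA$. For closed
simplicial surfaces the following has been proved or conjectured:
\begin{itemize}
\item $W\ge0$, with equality precisely for convex polyhedra inscribed in a sphere
\cite{B05}.
\item The local energy plus the angle defect is non-negative at every vertex
\cite{BS}.
\item If the vertices are colored white and black, and no two white ones are
adjacent, then $W\ge\pi(|V_w|-|V_b|)$ \cite{B08}.
\item The energy of simplicial Willmore spheres is conjectured to be a multiple
of $2\pi$ \cite{B05}. Numerical minimization supports this \cite{Soliman}.
\end{itemize}

In this paper the bound $W\ge0$ is strengthened to
$$
W(S)\ge \pi(2-\chi(S))+\max_v W(v),
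$$
where $W(v)\ge 0$ is the local energy. Equality occurs in every topological type,
and the infimum of $W$ in each type is determined up to an additive $2\pi$. We
also bound $W$ from below by a linear program, and show that this program decides
exactly for which simplicial spheres the infimum of $W$ is zero.

We then disprove the quantization conjecture. The infima of $W$ over the
realizations of abstract simplicial spheres form a dense subset of $[0,\infty)$
(Theorem~\ref{t.dense}), and there is a critical sphere with ten vertices and
$W\approx6.40\,\pi$ (Theorem~\ref{t.critical}).

%--------------------------------------------------------------------------
\section{Conformal Energy and Topology}

Let $\bf S$ be a closed connected abstract simplicial surface with vertices $V$,
edges $E$, faces $F$ and Euler characteristic $\chi$. It need not be orientable.
A realization $S$ places the vertices in $\mathbb R^n\cup\{\infty\}$ so that each
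face has three distinct vertices. Self-intersections are allowed. The dimension
$n\ge2$ is arbitrary until Section~\ref{s.critical}.

Put $x^*=x/|x|^2$. The circle running through $u,w,a$ in this order has at $u$
the unit tangent
\begin{equation}\label{e.tangent}
T(u;w,a)=\frac{(w-u)^*-(a-u)^*}{|(w-u)^*-(a-u)^*|}.
\end{equation}
For an edge $e=uw$ with faces $uwa$ and $wub$, let $\beta(e)\in[0,\pi]$ be the
angle between $T(u;w,a)$ and $T(u;b,w)$. It is M\"obius invariant and can be
measured at either end of $e$.

\begin{definition}[\cite{B05}]
The local and the total conformal energy are
$$
W(v)=\sum_{e\ni v}\beta(e)-2\pi,\qquad
W(S)=\frac12\sum_{v\in V}W(v)=\sum_{e\in E}\beta(e)-\pi|V|.
$$
The energy $W({\bf S})$ is the infimum of $W(S)$ over all realizations of $\bf S$.
\end{definition}

If $v=\infty$, the angles $\beta(e)$ at $v$ are the external angles of the polygon
formed by the neighbors of $v$. Hence $W(v)\ge0$ by Fenchel's theorem \cite{B05},
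and $W(v)=0$ if $v$ has degree three. The angles depend continuously on the
vertices. In inequalities and infima we may therefore take the vertices to be
distinct and finite.

\begin{theorem}\label{t.liyau}
If the vertices $v_1,\dots,v_k$, $k\ge 1$, of $S$ lie at the same point, then
$$
W(S)+\pi\chi\ge\sum_{i=1}^k\bigl(2\pi+W(v_i)\bigr).
$$
In particular every realization satisfies
\begin{equation}\label{e.main}
W(S)\ge\pi(2-\chi)+\max_{v\in V}W(v).
\end{equation}
\end{theorem}

This is a discrete counterpart of the inequality of Li and Yau \cite{LY}. As in
the smooth case, one sends the point to infinity. We need the following
elementary estimate, which also underlies \cite[Lemma~3]{B05} and the angle
defect inequality of \cite{BS}.

\begin{lemma}\label{l.angles}
Let $e$ have finite ends, and let $\alpha,\alpha'$ be the Euclidean angles opposite
to $e$ in its two faces, an angle at $\infty$ being $0$. Then
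$\beta(e)\ge\pi-\alpha-\alpha'$, with equality if $\alpha'=0$.
\end{lemma}

\begin{proof}
By the tangent--chord theorem, $T(u;w,a)$ makes the angle $\alpha$ with $w-u$, and
$T(u;b,w)$ makes the angle $\pi-\alpha'$ with $w-u$. Apply the triangle inequality
for angles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.liyau}]
We may assume that $v_1,\dots,v_k$ are all the vertices at the given point, and
that this point is $\infty$. They are pairwise non-adjacent, so they lie on the
same number $D$ of edges as of faces. Add the inequality of Lemma~\ref{l.angles}
over the other $|E|-D$ edges. Each of the $|F|-D$ finite faces contributes its
three angles, and the other faces contribute nothing. These edges thus have total
angle at least $\pi(|E|-|F|)$. The $D$ remaining edges have total angle
$\sum_i(2\pi+W(v_i))$. Subtract $\pi|V|$.
\end{proof}

The weaker bound $W\ge\pi(2-\chi)$ could also be derived from \cite{BS} and the
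polyhedral Chern--Lashof inequality. By (\ref{e.main}), equality in it forces all
$W(v)$ to vanish, so it holds only when $W=0$ and $\chi=2$. Inequality
(\ref{e.main}) itself is an equality for convex inscribed polyhedra, and it is
attained in all other topological types too.

\begin{proposition}\label{p.sharp}
Every closed connected surface other than the sphere has a triangulation and a
realization with $W=\pi(4-\chi)$ and $\max_vW(v)=2\pi$.
\end{proposition}

\begin{proof}
Divide a circle into $k=4-\chi\ge3$ arcs by points $u_1,\dots,u_k$. Assign to each
arc one of the three partitions of $\{1,2,3,4\}$ into two pairs, so that adjacent
arcs receive different partitions. In the orientable case $k$ is even, and we use
only $12|34$ and $23|41$. In the non-orientable case we use all three. Choose two
interior points on each arc and label them by the two pairs of its partition.

Let $P_i$, $i=1,\dots,4$, be the inscribed polygon whose vertices are the $u_j$ and
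the points with a label containing $i$. Each side belongs to two polygons. At each
$u_j$ the four polygons form one cycle, because two different partitions form a
$4$-cycle. We obtain a closed connected surface of Euler characteristic
$3k-4k+4=\chi$. It is orientable exactly when the labels used form a bipartite
graph on $\{1,2,3,4\}$, that is, when only two partitions occur.

Triangulate $P_i$ by the diagonals from a vertex $a_i$ labeled $\{i,i+1\}$ (mod
$4$). No diagonal is a side of another polygon. A common diagonal of $P_i$ and $P_j$
would be $a_ia_j$, which requires both $j=i+1$ and $i=j+1$. So the surface is
simplicial. All circumcircles coincide, with $\beta=0$ on the diagonals and
$\beta=\pi$ on the $4k$ sides. Hence $W=4k\pi-3k\pi$. The local energy is $2\pi$ at
the $u_j$ and zero elsewhere.
\end{proof}

The infimum of $W$ over all surfaces of genus $g\ge1$ therefore lies between
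$2\pi g$ and $2\pi(g+1)$. That tori can have energy near $4\pi$, below the smooth
minimum $2\pi^2$, was observed in \cite{CYB}. We expect $\pi(4-\chi)$ to be the
true minimum. Theorem~\ref{t.liyau} proves this bound when two vertices coincide
or some $W(v)\ge2\pi$, but we have not proved it in general.

The inequality $W(v)\ge0$ also extends from single vertices to sets of vertices.
Write $\delta U$ for the set of edges with exactly one end in $U$, and
$\beta(\delta U)$ for the sum of their angles.

\begin{proposition}\label{p.cut}
In every realization, $\beta(\delta U)\ge2\pi$ whenever $\emptyset\ne U\ne V$.
\end{proposition}

For convex inscribed polyhedra this is due to Rivin \cite{HRS,Rivin}, and we follow
his idea of using Fenchel's theorem in hyperbolic space.

\begin{proof}
Take the vertices distinct. Each face has zero or two edges in $\delta U$. So
$\delta U$ contains a cyclic sequence of distinct edges $e_1,\dots,e_m$ in which
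consecutive edges lie in a common face. If they all share a vertex $v$, the claim
follows from $W(v)\ge0$.

Otherwise regard $\mathbb R^n\cup\{\infty\}$ as the boundary of the hyperbolic
space $H^{n+1}$. Edges become geodesics and faces become ideal triangles. Sending
an end of $e$ to $\infty$ shows that $\beta(e)$ is the external dihedral angle at
$e$. Choose points $y_i\in e_i$ minimizing the perimeter of the polygon
$y_1\dots y_m$. The minimum exists: if the perimeter stays bounded and one point
tends to the boundary, then all tend to the same boundary point, which is a vertex
of every $e_i$.

At the minimum, the incoming and outgoing unit tangents at $y_i$ have the same
component along $e_i$. Their normal components have equal length and make the
angle $\beta(e_i)$. So the external angle of the polygon at $y_i$ is at most
$\beta(e_i)$. The external angles of a closed hyperbolic polygon add up to at least
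$2\pi$, as one sees by cutting it into $m-2$ triangles of angle sum at most $\pi$.
\end{proof}

\begin{definition}
Weights $\theta\ge0$ on the edges of a graph are admissible if
$\theta(\delta U)\ge2\pi$ whenever $\emptyset\ne U\ne V$. They are balanced if in
addition $\theta(\delta v)=2\pi$ for every vertex $v$.
\end{definition}

For balanced weights on at least three vertices, the total weight between $u$ and
$w$ is at most $\pi$. To see this, take $U=\{u,w\}$.

%--------------------------------------------------------------------------
\section{Computation of the Energy in Degenerate Limits}

We prepare three constructions: a flip, a connected sum, and realizations with
prescribed limiting angles.

\begin{lemma}\label{l.flip}
Let the edge $uw$ have the faces $uwa$ and $wub$, where $a$ and $b$ are
non-adjacent and lie at distinct points. Replacing $uw$ by $ab$ changes $W$ by at
most $2\beta(uw)$.
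\end{lemma}

\begin{proof}
Let $\gamma$ denote the angles $\beta$ of the tetrahedron $uwab$. They add up to
$2\pi$ at each vertex, so opposite edges have equal angles. Thus the new edge has
the angle $\gamma(ab)=\gamma(uw)=\beta(uw)$. At the edge $ua$ one circle is turned
by $\pi-\gamma(ua)$, and likewise at $ub$, $wa$, $wb$. These four angles add up to
$2\gamma(uw)$.
\end{proof}

Let $v_1\in{\bf S}_1$ and $v_2\in{\bf S}_2$ be vertices of degree three, with
neighbors $a,b,c$ and $p,q,r$. Define ${\bf S}_1\#{\bf S}_2$ by deleting $v_1,v_2$
and inserting the six triangles $pab$, $qpb$, $qbc$, $rqc$, $rca$, $pra$.

\begin{lemma}\label{l.sum}
$W({\bf S}_1\#{\bf S}_2)\le W({\bf S}_1)+W({\bf S}_2)$.
\end{lemma}

\begin{proof}
Take realizations with distinct vertices, $v_1=0$ and $v_2=\infty$. Scale the
second by $\varepsilon\to0$. The angles at the surviving edges tend to their old
values. By (\ref{e.tangent}), the tangents of the six new circles at their
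vertices among $p,q,r$ tend to the directions of
$$
a^*-b^*,\quad p-q,\quad b^*-c^*,\quad q-r,\quad c^*-a^*,\quad r-p.
$$
The six new angles tend to the angles between consecutive directions in this
cyclic list.

Let $\xi_a,\xi_b,\xi_c$ and $\eta_p,\eta_q,\eta_r$ be the external angles of the
triangles $a^*b^*c^*$ and $pqr$. After an orthogonal transformation of the second
realization, the six directions lie in a plane and have the polar angles
$$
0,\quad s,\quad \xi_b,\quad s+\eta_q,\quad \xi_b+\xi_c,\quad s+\eta_q+\eta_r,
$$
where $s$ is at our disposal. This sequence is non-decreasing in $[0,2\pi]$ if $s$
lies in the three intervals
$$
[0,\xi_b],\qquad[\xi_b-\eta_q,\ \xi_b+\xi_c-\eta_q],\qquad[\eta_p-\xi_a,\ \eta_p].
$$
An external angle of a triangle is at most $\pi$, and any two add up to at least
$\pi$. So the intervals meet pairwise and hence have a common point. For such $s$
the new angles add up to $2\pi$ in the limit. The deleted edges carried $4\pi$, and
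two vertices were deleted. The energy therefore tends to $W(S_1)+W(S_2)$.
\end{proof}

\begin{proposition}\label{p.closure}
Let $\theta$ be balanced weights on an abstract simplicial sphere. Then there is a
sequence of realizations in the plane, with distinct vertices, such that
$\beta(e)\to\theta(e)$ for every edge $e$.
\end{proposition}

We use Rivin's theorem \cite{HRS,Rivin}. It states that if a simple $3$-connected
plane graph has weights in $(0,\pi)$ which add up to $2\pi$ around each vertex, and
to more than $2\pi$ along every other simple cycle of the dual graph, then it is
the graph of a convex inscribed polyhedron whose face circles meet at these
external angles. Our task is to pass to the boundary of these inequalities.

Let $G$ be a plane graph with at least three vertices and positive balanced
weights. Parallel edges are allowed, loops are not. Then $G$ is connected. It has
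no cut vertex, since such a vertex would carry weight at least $4\pi$. So its faces
are bounded by cycles, possibly of length two.

For distinct points $u,w,a\in\mathbb C$ put $\omega_{uw}=(w-u)/|w-u|$. Then
\begin{equation}\label{e.planar}
T(u;w,a)=\frac{\omega_{uw}\,\omega_{ua}}{\omega_{wa}},\qquad
T(u;w,a)\,T(w;a,u)=\omega_{uw}^2.
\end{equation}
A {\it limit pattern} for $G$ is a sequence of injective maps of the vertices to
$\mathbb C$, together with unit complex numbers $\tau_f(u)$, one for each face $f$
and vertex $u$ of $f$, such that
\begin{itemize}
\item[(a)] $T(u;w,a)\to\tau_f(u)$ if $u,w,a$ are vertices of $f$ in positive
cyclic order;
\item[(b)] $\omega_{uw}^2\to\tau_f(u)\tau_f(w)$ for any two vertices of $f$;
\item[(c)] $\tau_f(u)=e^{i\theta(e)}\tau_{f'}(u)$ if the edge $e$ leaves $u$ with
$f$ on its left and $f'$ on its right.
\end{itemize}
By (\ref{e.planar}) and (b), it suffices to check (a) at one vertex of each triple.

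A fractional linear map $M$ multiplies $T(u;w,a)$ by the phase of $M'(u)$, and
$\omega_{uw}^2$ by the phase of $M'(u)M'(w)$. After passing to a subsequence we may
therefore normalize each term of a limit pattern by such a map. We may also send
one vertex to $\infty$. The conditions then remain valid at the finite vertices,
with $T(u;w,\infty)=T(w;\infty,u)=\omega_{uw}$. In particular, if $f$ contains
$\infty$, then $\tau_f$ has the same value $d_f$ at all finite vertices of $f$.

\begin{lemma}\label{l.pattern}
Every such graph $G$ has a limit pattern.
\end{lemma}

\begin{proof}
We use induction on $|V|$. Call $U$ tight if $\theta(\delta U)=2\pi$ and
$2\le|U|\le|V|-2$.

Suppose first that there is no tight set. If $|V|\ge4$, no two vertices $u,w$
separate $G$. Indeed, let $A$ be a component of $G-\{u,w\}$. All edges of
$\delta A$ end at $u$ or $w$, so
$$
\theta(\delta(A\cup\{u\}))+\theta(\delta(A\cup\{w\}))=4\pi,
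$$
and if $A$ were not the only component, both sets would be tight. Consequently, for
all $|V|\ge 3$, parallel edges are separated only by faces of length two. Merge
them, adding their weights.

For $|V|=3$ we get a triangle with weights $\pi$, which is realized by any three
points. For $|V|\ge4$ the merged graph satisfies the hypotheses of Rivin's theorem,
and we project the polyhedron stereographically. In both cases the tangents of the
face circles give a constant limit pattern, after complex conjugation if necessary.
Now restore the faces of length two and define $\tau$ on them by (c). This preserves
(b), because the factors at the two ends of an edge are reciprocal.

Now let $U$ be tight. Both $U$ and its complement induce connected subgraphs, since
otherwise $\theta(\delta U)\ge4\pi$. So $\delta U$ is a simple cycle of the dual
graph. Let $f_1,\dots,f_m$ be the faces along it. They are the only faces meeting
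both $U$ and its complement. Form $G'$ by contracting $U$ to a vertex $u_0$, and
$G''$ by contracting the complement to a vertex $w_0$, deleting loops. Both graphs
are smaller and have balanced weights.

Take limit patterns for them with $u_0=0$ and $w_0=\infty$. By (c), both the
quotients $\tau_{f_{j+1}}(u_0)/\tau_{f_j}(u_0)$ in the first pattern and the
quotients $d_{f_{j+1}}/d_{f_j}$ in the second equal $e^{i\theta(e_j)}$, where the
faces are numbered counterclockwise around $u_0$ and $e_j$ is the edge between
$f_j$ and $f_{j+1}$. After rotating the second pattern we have
$d_{f_j}=\tau_{f_j}(u_0)$ for all $j$.

Use the positions and numbers $\tau$ of the first pattern outside $U$. On $U$ use
those of the second, with positions scaled by a factor $\varepsilon$ that tends to
zero sufficiently fast along the sequence. Condition (c) is inherited, and so are
(a) and (b) for vertices on one side. A pair or triple of vertices of $f_j$ with
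exactly one member $u$ in $U$ behaves in the limit like the one with $u_0$ in place
of $u$. Since $\tau_{f_j}(u)=\tau_{f_j}(u_0)$, this gives (a) and (b) for it.
Finally, for a positively ordered triple $u,u',w$ with $u,u'\in U$ and $w\notin U$,
the tangent $T(u;u',w)$ has the same limit as $\omega_{uu'}$, namely
$d_{f_j}=\tau_{f_j}(u)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.closure}]
Apply Lemma~\ref{l.pattern} to the graph $G$ of the edges of positive weight. Each
triangle of the sphere lies in a face of $G$, and its vertices are in the cyclic
order of that face. By (a), $\beta(e)\to0$ for the edges inside a face. By (a) and
(c), $\beta(e)\to\theta(e)$ for the edges of $G$.
\end{proof}

%--------------------------------------------------------------------------
\section{Minimizing Discrete Conformal Energy}

The infimum $W({\bf S})$ can vanish without being attained; see the example with
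collapsing edges in \cite{BW}. Thus inscribability alone does not describe the
surfaces of zero energy. Put
$$
\Lambda({\bf S})=\min\Bigl\{\sum_{e\in E}\theta(e):\ \theta\text{ admissible}\Bigr\}
-\pi|V|.
$$
This number is non-negative, and it vanishes exactly when balanced weights exist.
Up to normalization, the minimum is the subtour relaxation of the traveling
salesman problem \cite{HK}. The relation of Rivin's conditions to Hamiltonian
cycles goes back to Dillencourt and Smith \cite{DS}.

\begin{theorem}\label{t.zero}
Every abstract simplicial surface satisfies $W({\bf S})\ge\Lambda({\bf S})$.
Moreover, $W({\bf S})=0$ if and only if $\bf S$ is a sphere and
$\Lambda({\bf S})=0$.
\end{theorem}

\begin{proof}
The angles $\beta$ are admissible by Proposition~\ref{p.cut}. Surfaces other than
the sphere have $W\ge\pi$ by Theorem~\ref{t.liyau}. A sphere with balanced weights
has $W({\bf S})=0$ by Proposition~\ref{p.closure}.
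\end{proof}

The bound $\pi(|V_w|-|V_b|)$ of \cite{B08} results from keeping only the constraints
at single white vertices. The constraints for larger sets can fail by arbitrarily
small amounts, and this destroys quantization.

\begin{theorem}\label{t.dense}
For every even $m\ge4$ there is an abstract simplicial sphere ${\bf L}_m$ with
$8m+6$ vertices and
$$
0<W({\bf L}_m)\le\frac{4\pi}{m}.
$$
The energies $W({\bf S})$ of abstract simplicial spheres are dense in $[0,\infty)$.
\end{theorem}

In particular there is a sphere with $38$ vertices and $0<W({\bf S})\le\pi$.

The sphere ${\bf L}_m$ is built around a circular ladder with $m$ rungs, one of
which is blocked. Take vertices $p_j,r_j$ for $j=1,\dots,m$, with indices modulo
$m$, and one more vertex $q$. Put $q_j=p_j$ for $j<m$ and $q_m=q$. The triangles
$$
A_j=r_{j-2}\,q_{j-1}\,p_j,\qquad q_{j-1}\,r_{j-1}\,p_j\quad(j=1,\dots,m),
\qquad p_m\,q\,r_{m-1}
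$$
form an annulus. Its boundary cycles are $p_1r_1p_3r_3\dots p_{m-1}r_{m-1}$ and
$p_2r_2\dots p_m\,q\,r_m$. Close it by two discs triangulated without interior
vertices, and color all vertices so far black.

Mark the $m+1$ boundary edges $q_jr_j$ and $p_mq$. To {\it stack} a vertex in a
triangle means to insert it and join it to the three corners. For each marked edge
$ab$ in turn, stack a black vertex $s$ in the adjacent triangle of the disc. Then
stack a black vertex $z$ in $abs$, and a white vertex in each of $asz$, $bsz$,
$abz$. Finally, stack a white vertex $w_j$ in each $A_j$.

The result is ${\bf L}_m$. It has $4m+3$ vertices of each color, and every white
vertex has exactly three neighbors, all black. The proof of
Theorem~\ref{t.dense} rests on two lemmas.

\begin{lemma}\label{l.lower}
There is $c_m>0$ such that all admissible weights on ${\bf L}_m$ satisfy
$$
\sum_{v\ {\rm black}}\bigl(\theta(\delta v)-2\pi\bigr)\ge c_m.
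$$
\end{lemma}

\begin{proof}
The left side is a non-negative affine function on a polyhedron, so it attains its
minimum. Suppose that it vanishes for some $\theta$, and put $x=\theta/\pi$. Every
black vertex then has weight sum $2$. The equally many white vertices have sums at
least $2$ and only black neighbors. Hence their sums equal $2$, and all edges between
black vertices have weight zero. In particular $\theta$ is balanced, and $x\le1$.

Let $ab$ be a marked edge, and let $\lambda$ be the total weight of the edges from
its three white vertices to $a$. Let $U$ consist of $b,s,z$ and these white vertices.
The edges inside $U$ have weight $6-\lambda$, so
$x(\delta U)=12-2(6-\lambda)=2\lambda$. Hence $\lambda\ge1$, and the same holds for
$b$. Thus every marked edge uses up weight at least $1$ at each of its ends.

Put $t_j=x(q_{j-1}w_j)$. Since $q$ lies on two marked edges, $t_1=0$. At $w_j$ we
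have
$$
x(w_jp_j)=2-t_j-x(w_jr_{j-2})\ge1-t_j.
$$
For $j<m$ the vertex $p_j=q_j$ lies on a marked edge, so
$1+(1-t_j)+t_{j+1}\le2$. This says $t_{j+1}\le t_j$, and so all $t_j$ vanish.

Now let $U$ consist of all vertices of the closed disc bounded by $p_1r_1p_3\dots$,
together with the $w_j$ for odd $j$. Then $\delta U$ contains only the edges
$q_{j-1}w_j$ and edges between black vertices. So $x(\delta U)=0$, a contradiction.
\end{proof}

\begin{lemma}\label{l.upper}
$W({\bf L}_m)\le4\pi/m$.
\end{lemma}

\begin{proof}
The edge $r_{m-1}q$ has the opposite vertices $p_m$ and $w_1$. Flip it to $p_mw_1$
and call the new sphere ${\bf L}'$. Put $t=2/m\le1/2$, and define weights $x$ on
${\bf L}'$ by
$$
x(r_{j-2}w_j)=1,\qquad x(w_jp_j)=1-t,\qquad x(p_{j-1}w_j)=t.
$$
For each marked edge $ab$, give weight $1$ to the edges of the path that visits
$a,s,z,b$ in this order by way of the white vertices in $asz$, $bsz$, $abz$. All
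other weights are zero.

The edges of weights $1$ and $1-t$ form two disjoint cycles covering all vertices.
These cycles are joined by the $m$ rungs $p_{j-1}w_j$, and every vertex has weight
sum $2$. We check that $x(\delta U)\ge2$.
\begin{itemize}
\item If $U$ splits neither cycle, then $x(\delta U)=mt=2$.
\item If $U$ splits both cycles, then $x(\delta U)\ge4(1-t)\ge2$.
\item If $U$ splits just one, we may assume that the other is disjoint from $U$.
Then $\delta U$ contains at least two edges of the split cycle. If such an edge has
weight $1-t$, then $\delta U$ also contains the rung at its end in $U$. Different
edges give different rungs, so again $x(\delta U)\ge2$.
\end{itemize}
Thus $\pi x$ is balanced. By Proposition~\ref{p.closure}, ${\bf L}'$ has realizations
with $W\to0$ and $\beta(p_mw_1)\to2\pi/m$. Flip this edge back and apply
Lemma~\ref{l.flip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.dense}]
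Let ${\bf L}_m^k$ be the connected sum of a chain of $k$ copies of ${\bf L}_m$,
formed at $w_1$ in each copy and $w_2$ in the next. By Lemmas~\ref{l.sum} and
\ref{l.upper},
\begin{equation}\label{e.step}
W({\bf L}_m^1)\le\frac{4\pi}m,\qquad
W({\bf L}_m^{k+1})\le W({\bf L}_m^k)+\frac{4\pi}m.
\end{equation}
Consider a realization of ${\bf L}_m^k$ and fix one copy. Collapse all later copies
to its vertex $w_1$ and all earlier copies to its vertex $w_2$, adding the angles
$\beta$ of edges that become identified. By Proposition~\ref{p.cut} this gives
admissible weights on ${\bf L}_m$. The weight sum at a black vertex $v$ is
$2\pi+W(v)$. By Lemma~\ref{l.lower}, the local energies of the black vertices of
each copy add up to at least $c_m$. Hence $W({\bf L}_m^k)\ge kc_m/2$.

For $k=1$ this proves the first claim. It also shows that
$W({\bf L}_m^k)\to\infty$ as $k\to\infty$. By (\ref{e.step}), every interval
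$(a,a+4\pi/m]$ with $a\ge0$ contains one of these energies. Since $m$ can be taken
arbitrarily large, they are dense.
\end{proof}

%--------------------------------------------------------------------------
\section{Simplicial Willmore Spheres}\label{s.critical}

In \cite{B05} a simplicial Willmore surface is defined as a critical point of $W$
in $\mathbb R^3$. The quantization conjecture fails for these as well.

\begin{theorem}\label{t.critical}
There is a simplicial sphere in $\mathbb R^3$ with ten vertices at which $W$ is
smooth, $dW=0$, and $6\pi<W<8\pi$.
\end{theorem}

\begin{proof}
For $0<c<1$ consider the bipyramid with apexes $0$ and $\infty$ over the skew octagon
$$
v_k=\Bigl(c\cos\frac{k\pi}4,\ c\sin\frac{k\pi}4,\ (-1)^k\sqrt{1-c^2}\Bigr),
\qquad k\in\mathbb Z_8.
$$
It is symmetric under the rotary reflection $v_k\mapsto v_{k+1}$, the reflection
$v_k\mapsto v_{-k}$, and the inversion in the unit sphere. These generate a finite
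group of isometries of the round sphere $S^3=\mathbb R^3\cup\{\infty\}$. All nearby
realizations with these symmetries belong to the same family. Where $W$ is smooth,
its gradient is invariant under the group and hence tangent to the family (symmetric
criticality \cite{Palais}). So it suffices to find a critical value of $c$.

Let $\pi-2\psi$ be the angle between $v_0$ and $v_1$ seen from $0$, and let
$2\varphi$ be the interior angle of the octagon. Put $\sigma=\sin(\pi/8)$. From
$|v_0+v_1|=2c\cos(\pi/8)$, $|v_0-v_1|=2\cos\psi$ and $|v_1-v_{-1}|=2c\sin(\pi/4)$ we
get
$$
\sin\psi=c\cos\frac\pi8,\qquad\sin\varphi=\sigma\tan\psi,\qquad0<\psi<\frac{3\pi}8.
$$
The eight edges of the octagon have $\beta=2\psi$ by Lemma~\ref{l.angles}. The eight
edges at $\infty$ have $\beta=\pi-2\varphi$, and by symmetry so do those at $0$. All
these angles lie in $(0,\pi)$, so $W$ is smooth, and
$$
W=6\pi+16\psi-32\varphi.
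$$
With $y=\tan^2\psi$, the derivative
$d\varphi/d\psi=\sigma(1+y)/\sqrt{1-\sigma^2y}$ increases from $\sigma<1/2$. Since
$\sigma^{-2}=4+2\sqrt2$, it equals $1/2$ when $4y^2+9y=2\sqrt2$. This gives a critical
point $\psi_0$ with $\psi_0<\tan\psi_0<1$. On $(0,\psi_0)$ we have
$0<dW/d\psi<16(1-2\sigma)<4$. Hence $6\pi<W(\psi_0)<6\pi+4$; numerically,
$W(\psi_0)\approx6.40\,\pi$. A M\"obius transformation makes all vertices finite.
\end{proof}

This critical point is not a local minimum, and we do not claim that the infima in
Theorem~\ref{t.dense} are attained. Whether attained minima are always multiples of
$2\pi$ remains open. The minimizers found numerically mostly have their vertices on
a round sphere \cite{Soliman}. For such minima, quantization does hold under a
non-degeneracy condition.

For a simplicial sphere realized in $\mathbb C$, define the signed angle
$\vartheta(e)$ modulo $2\pi$ by $T(u;w,a)=e^{i\vartheta(e)}T(u;b,w)$, where $uwa$ and
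$wub$ are the positively oriented faces at $e=uw$.

\begin{proposition}
Let a simplicial sphere $S$ in $\mathbb C$ be a local minimum of $W$ among planar
realizations. Assume that the map from vertex positions to signed angles has rank
$2|V|-6$ at $S$. Then $W(S)$ is a multiple of $2\pi$.
\end{proposition}

\begin{proof}
Choose the values $\vartheta(e)\in[-\pi,\pi]$ at $S$ and extend them continuously.
Then $\beta\le|\vartheta|$, with equality at $S$. The signed angles stay in an affine
space
$$
{\cal A}=\{\vartheta:\ \vartheta(\delta v)=2\pi k_v\text{ for all }v\},\qquad
k_v\in\mathbb Z.
$$
Its dimension is $|E|-|V|=2|V|-6$, because the graph is connected and not bipartite.
By the rank assumption, the realizations near $S$ cover a neighborhood of
$\vartheta(S)$ in $\cal A$. So $\vartheta(S)$ is a local, hence global, minimum on
$\cal A$ of the convex function $\sum_e|\vartheta(e)|$.

This minimum is also attained at a basic solution $\vartheta_0$ of the corresponding
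linear program. The components of the support of $\vartheta_0$ are trees or contain
a single cycle, of odd length. Hence all $\vartheta_0(e)$ are multiples of $\pi$, and
$\sum|\vartheta_0|\equiv\sum\vartheta_0$ modulo $2\pi$. The sum $\sum\vartheta$ is
constant on $\cal A$. At $S$ we have $\vartheta(e)\equiv\pi-\alpha-\alpha'$, with
oriented angles $\alpha,\alpha'$ opposite to $e$. Therefore
$\sum\vartheta\equiv\pi(|E|-|F|)=\pi(|V|-2)$, and $W(S)\equiv0$ modulo $2\pi$.
\end{proof}

%--------------------------------------------------------------------------
\end{document}
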